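\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{indentfirst}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\title{The diameter of clique-free graphs: the remaining cases\\ and the asymptotically optimal coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Czabarka et al. (JCT-B, 2021), extending a conjecture of Erd\H{o}s et al. (JCT-B, 1989), conjectured that for $k\ge3$ the diameter of a connected $K_{k+1}$-free graph with $n$ vertices and minimum degree $\delta$ is at most $(3-\frac2k)\frac n\delta+O(1)$. Chen and Chen (2026) disproved this for $k\ge7$. We show that the conjecture holds if and only if $k\le4$, and that for every $k\ge5$ it fails as soon as $\delta\ge Ck$, where $C$ is an absolute constant. We also prove that the best coefficient valid for all $\delta$ is $3-\frac{\kappa+o(1)}{k}$ as $k\to\infty$, where $\kappa=1.92\ldots$ is the value of an explicit variational problem. A key step is that, for all $k$, $n$ and $\delta$, the maximum diameter is the same for $K_{k+1}$-free graphs as for $k$-colorable graphs. This confirms a conjecture of Cambie and Jooken.
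\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $N(v)$ for the neighborhood of a vertex $v$, and $\delta(G)$ and $\diam(G)$ for the \emph{minimum degree} and the \emph{diameter} of a connected graph $G$. The \emph{order} of $G$ is its number of vertices. A graph is \emph{$K_{k+1}$-free} if it has no clique on $k+1$ vertices; every $k$-colorable graph has this property.

Without a restriction on cliques, the relation between these parameters is classical; see \cite{EPPT,Moon}.

\begin{theorem}\label{ThmClassical}
For fixed $\delta\ge2$, a connected graph of order $n$ and minimum degree $\delta$ has diameter at most $\frac{3n}{\delta+1}+O(1)$.
\end{theorem}

The graphs attaining this bound have large cliques. Erd\H{o}s, Pach, Pollack, and Tuza proved the bound $\frac{2n}{\delta}+O(1)$ for triangle-free graphs and predicted the effect of excluding larger cliques.

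\begin{conjecture}\label{ConjE}
\textup{(Erd\H{o}s et al. \cite{EPPT})}. Fix $r,\delta\ge2$, and let $G$ be a connected graph of order $n$ and minimum degree $\delta$.

\textup{(i)} If $G$ is $K_{2r}$-free and $(r-1)(3r+2)\mid\delta$, then $\diam(G)\le\frac{2(r-1)(3r+2)}{2r^2-1}\cdot\frac n\delta+O(1)$.

\textup{(ii)} If $G$ is $K_{2r+1}$-free and $3r-1\mid\delta$, then $\diam(G)\le\frac{3r-1}{r}\cdot\frac n\delta+O(1)$.
\end{conjecture}

Czabarka, Singgih, and Sz\'ekely \cite{CSS} refuted part (i) for $\delta>2(r-1)(3r+2)(2r-3)$, and Cambie and Jooken \cite{CJ} refuted it for $(r,\delta)=(2,16)$. The former authors suggested that the formula in part (ii) is correct for both parities.

\begin{conjecture}\label{ConjC}
\textup{(Czabarka et al. \cite{CSS})}. Fix $k\ge3$ and $\delta\ge\lceil\frac{3k}2\rceil-1$. A connected $K_{k+1}$-free (in the weaker version, $k$-colorable) graph $G$ of order $n$ with $\delta(G)\ge\delta$ satisfies $\diam(G)\le(3-\frac2k)\frac n\delta+O(1)$.
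\end{conjecture}

The known upper bounds for general $\delta$ concern the weaker version.

\begin{theorem}\label{ThmKnown}
Let $k\ge3$, and let $G$ be a connected $k$-colorable graph of order $n$ with $\delta(G)\ge\delta\ge1$.

\textup{(i) (\cite{CSSupper})} $\diam(G)\le(3-\frac1{k-1})\frac n\delta-1$.

\textup{(ii) (\cite{CDS,CSmS})} If $k\in\{3,4\}$, then $\diam(G)\le(3-\frac2k)\frac n\delta-1$.
\end{theorem}

For $\delta\in\{4,5,6\}$, Cambie and Jooken \cite{CJ} found that the best coefficient of $n$ is the same for $K_4$-free graphs as for $3$-colorable graphs, and they conjectured this for all $\delta\ge4$. Recently, Chen and Chen \cite{CC} disproved both versions of Conjecture \ref{ConjC} for $k\ge7$, and Conjecture \ref{ConjE} (ii) for $r\ge4$. Their coefficients exceed $3-\frac2k$ by $O(k^{-3})$, and their theorems require $\delta$ to be at least of order $k^3$ for even $k$ and $k^4$ for odd $k$; quadratic thresholds are announced without proof. Their paper leaves open the cases $3\le k\le6$, and the question whether $3-\frac2k$ is correct up to $o(\frac1k)$.

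\vskip 2mm
In this paper, we answer both questions. In Section \ref{SecRed}, we show that every connected $K_{k+1}$-free graph can be replaced by a connected $k$-colorable graph of the same order without decreasing the minimum degree or the diameter (Theorem \ref{ThmRed}). This proves the conjecture of Cambie and Jooken, and Conjecture \ref{ConjC} for $k\in\{3,4\}$. In Section \ref{SecCount}, we give counterexamples for every $k\ge5$ (Theorem \ref{ThmCount}). Thus \emph{Conjecture \ref{ConjC} holds exactly for $k\le4$, and Conjecture \ref{ConjE} \textup{(ii)} holds exactly for $r=2$.} In Sections \ref{SecKappa} and \ref{SecLarge}, we prove that the coefficient which must replace $3-\frac2k$ is
\[
3-\frac{\kappa+o(1)}{k}\quad\text{as }k\to\infty,\qquad\text{where }1.92\le\kappa<1.9294
\]
(Theorem \ref{ThmLarge}). The upper bound and the construction involve the same constant $\kappa$. The construction needs only $\delta/k\to\infty$, and it follows that Conjecture \ref{ConjC} fails for all $k\ge5$ and $\delta\ge Ck$, a threshold of the best possible order.

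We close this section with the language used in all our constructions, a variant of the clump graphs of \cite{CSS,CSSupper}. A \emph{$k$-layered graph} is given by a sequence of $m\ge2$ disjoint nonempty sets, called \emph{layers}, and a coloring of their elements with $k$ colors, such that the union of any two consecutive layers receives at least two colors. Two vertices are adjacent exactly when they have different colors and lie in equal or consecutive layers. Such a graph is connected and $k$-colorable, and its diameter is at least $m-1$. If each end layer misses some color, we can \emph{cap} the graph: at each end, add two further monochromatic layers of size $\delta$, each in a color absent from the layer it is attached to. The $4\delta$ new vertices have degree at least $\delta$, with equality in the outermost layers.

\section{Reduction to $k$-colorable graphs}\label{SecRed}

Let $k\ge2$, and let $G$ be a connected $K_{k+1}$-free graph of order $n$ and diameter $D$ with $\delta(G)\ge\delta\ge1$. Choose a vertex of eccentricity $D$, let $L_i$ be the set of vertices at distance $i$ from it, and put $n_i=|L_i|$, so that $n_{-1}=n_{D+1}=0$. For $0\le i\le D$, define
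\[
W_i=n_{i-1}+n_i+n_{i+1}\quad\text{and}\quad T_i=W_i-\delta .
\]
For $v\in L_i$, the set $M(v)=(L_{i-1}\cup L_i\cup L_{i+1})\setminus N(v)$ contains $v$ and has at most $T_i$ elements. In particular $T_i\ge1$, and we can write
\[
n_i=(q_i-1)T_i+r_i,\qquad\text{where } q_i=\lceil n_i/T_i\rceil\text{ and }1\le r_i\le T_i .
\]
We call the pair $(i,i+1)$ \emph{tight} if $q_i+q_{i+1}=k+1$.

The first lemma is a layered form of the usual maximal-clique proof of the minimum-degree version of Tur\'an's theorem.

\begin{lemma}\label{lemCover}
Let $0\le i\le D$, and let $J\subseteq\{i-1,i+1\}\cap\{0,\ldots,D\}$ satisfy $T_i\le\sum_{j\in J}T_j$. Then
\[
n_i+\sum_{j\in J}n_j\le q_iT_i+(k-q_i)\sum_{j\in J}T_j .
\]
\end{lemma}
\begin{proof}
Let $Q$ be a maximal clique of $G[L_i]$, and let $q=|Q|$. The sets $M(v)$ with $v\in Q$ cover $L_i$, so $q\ge q_i$. For each $j\in J$, extend $Q$ to a maximal clique $Q\cup Q_j$ of $G[L_i\cup L_j]$, where $Q_j\subseteq L_j$ and $|Q_j|\le k-q$. The sets $M(v)$ with $v\in Q\cup Q_j$ cover $L_j$. Hence $n_i+\sum_{j\in J}n_j\le qT_i+(k-q)\sum_{j\in J}T_j$. By hypothesis, the right-hand side does not decrease when $q$ is replaced by $q_i$.
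\end{proof}

\begin{lemma}\label{lemLocal}
The following statements hold whenever the indices lie in $\{0,\ldots,D\}$.

\noindent\textup{(i)} $\frac{n_i}{T_i}+\frac{n_{i+1}}{T_{i+1}}\le k$, and hence $q_i+q_{i+1}\le k+1$.

\noindent\textup{(ii)} If $(i,i+1)$ is tight, then $r_i+r_{i+1}\le\min\{T_i,T_{i+1}\}$.

\noindent\textup{(iii)} If $(i-1,i)$ and $(i,i+1)$ are both tight, then $r_{i-1}+r_i+r_{i+1}\le T_i$.
\end{lemma}
\begin{proof}
Write $\{i,i+1\}=\{\ell,j\}$ with $T_\ell\le T_j$. Lemma \ref{lemCover} gives
\begin{equation}\label{eqPair}
n_\ell+n_j\le q_\ell T_\ell+(k-q_\ell)T_j .
\end{equation}
Since $q_\ell T_\ell-n_\ell\ge0$, we obtain
\[
\frac{n_j}{T_j}\le k-q_\ell+\frac{q_\ell T_\ell-n_\ell}{T_\ell}=k-\frac{n_\ell}{T_\ell},
\]
which proves (i). If the pair is tight, then $k-q_\ell=q_j-1$, and \eqref{eqPair} reads $r_\ell+r_j\le T_\ell$. This proves (ii).

For (iii), suppose first that $T_i\le T_{i-1}+T_{i+1}$. As $k-q_i=q_{i-1}-1=q_{i+1}-1$, the claim is Lemma \ref{lemCover} with $J=\{i-1,i+1\}$. Otherwise, (ii) gives $(r_{i-1}+r_i)+r_{i+1}\le T_{i-1}+T_{i+1}<T_i$.
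\end{proof}

These inequalities allow us to rebuild the graph on the same layers.

\begin{theorem}\label{ThmRed}
Let $k\ge2$, and let $G$ be a connected $K_{k+1}$-free graph with $\delta(G)\ge\delta\ge1$. Then there is a connected $k$-colorable graph $G'$ of the same order with $\delta(G')\ge\delta$ and $\diam(G')\ge\diam(G)$.
\end{theorem}
\begin{proof}
Split each $L_i$ into $q_i-1$ \emph{full classes} of size $T_i$ and one further class $R_i$ of size $r_i$. We color the layers in order, giving distinct colors to the $q_i$ classes of $L_i$. The layer $L_0$ has one class. Suppose that $L_i$ has been colored. If $(i,i+1)$ is not tight, then $q_{i+1}\le k-q_i$ by Lemma \ref{lemLocal} (i), and we use on $L_{i+1}$ only colors absent from $L_i$. If it is tight, we give $R_{i+1}$ the color of $R_i$, and give the $k-q_i$ full classes of $L_{i+1}$ the colors absent from $L_i$. In both cases $L_i\cup L_{i+1}$ receives at least two colors. Let $G'$ be the resulting $k$-layered graph. It is connected and has diameter at least $D$.

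The degree in $G'$ of a vertex $v\in L_i$ is $W_i$ minus the number of vertices of its color in $L_{i-1}\cup L_i\cup L_{i+1}$. If $v$ lies in a full class, this number is $T_i$. If $v\in R_i$, it is $r_i$, plus $r_{i-1}$ if $(i-1,i)$ is tight, plus $r_{i+1}$ if $(i,i+1)$ is tight. By Lemma \ref{lemLocal} (ii) and (iii), this is at most $T_i$. So $v$ has degree at least $W_i-T_i=\delta$.
\end{proof}

Thus the two versions of Conjecture \ref{ConjC} are equivalent for every pair $(k,\delta)$, and the case $k=3$ gives the conjecture of Cambie and Jooken. Applying Theorem \ref{ThmKnown} to $G'$, we obtain the following.

\begin{corollary}\label{CorSmall}
Let $k\ge3$, and let $G$ be a connected $K_{k+1}$-free graph of order $n$ with $\delta(G)\ge\delta\ge1$. Then $\diam(G)\le(3-\frac1{k-1})\frac n\delta-1$. Moreover, $\diam(G)\le\frac{7n}{3\delta}-1$ if $k=3$, and $\diam(G)\le\frac{5n}{2\delta}-1$ if $k=4$. In particular, Conjecture \ref{ConjC} holds for $k\in\{3,4\}$, and Conjecture \ref{ConjE} \textup{(ii)} holds for $r=2$.
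\end{corollary}

\section{Counterexamples for $k\ge5$}\label{SecCount}

A \emph{block} is a $k$-layered graph with positive real vertex weights, in which each end layer misses a color and the neighbors of every vertex have total weight at least $1$. Its \emph{type} is $(x,y)$, where $x$ and $y$ are the weights of its first and last layers. As in \cite{CC,CSS}, we join blocks through single vertices.

\begin{lemma}\label{lemChain}
Let $B_1,\ldots,B_m$ be blocks of types $(x_i,y_i)$ such that $y_i+x_{i+1}\ge1$ for all $i$, with indices modulo $m$. Suppose that together they have $\ell-m$ layers, at most $\nu-m$ vertices, and weight $w$, and put $\sigma=\frac{k\ell}{3k-2}-w$. If $\delta$ is a positive integer with $\sigma\delta>\nu$, then there are connected $k$-colorable graphs $G_p$ of minimum degree $\delta$ such that $\diam(G_p)-(3-\frac2k)\frac{|V(G_p)|}{\delta}\to+\infty$ as $p\to\infty$.
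\end{lemma}
\begin{proof}
Write down the list $B_1,\ldots,B_m$ a total of $p$ times, and replace each vertex of weight $\omega$ by $\lceil\omega\delta\rceil$ vertices of the same color. Insert a layer with one vertex between every two consecutive blocks. Proceeding from left to right, permute the colors in each block so that the color of each inserted vertex is absent from both adjacent layers. An inserted vertex then has degree at least $(y_i+x_{i+1})\delta\ge\delta$, and the other vertices have degree at least $\delta$ within their blocks. Capping gives a graph $G_p$ of minimum degree $\delta$, diameter at least $p\ell$, and order at most $p(w\delta+\nu)+4\delta$. The difference in the statement is therefore at least $(3-\frac2k)\left(p(\sigma-\frac\nu\delta)-4\right)$.
\end{proof}

We use two kinds of blocks.\\

\noindent\textbf{(A)} Let $\frac1{k-1}\le x\le1$. Divide the interval $[0,\frac k{k-1}]$ into $k$ equal subintervals, one of each color, and make a further cut at $x$. The pieces to the left of $x$ are the vertices of the first layer, those to the right are the vertices of the second layer, and weights are lengths. Every color has total weight $\frac1{k-1}$, so every neighborhood has weight $1$. Each layer misses a color. This gives a block $P(x)$ of type $(x,\frac k{k-1}-x)$ and weight $\frac k{k-1}$, with at most $k+1$ vertices. When $(k-1)x$ is an integer, it is the two-layer piece used in \cite{CC,CSS}.

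\noindent\textbf{(B)} Let $m_1,\ldots,m_s$ be positive integers with $m_i+m_{i+1}\le k$. We write $[w_1,\ldots,w_s\,;\,m_1,\ldots,m_s]$ for the $k$-layered graph whose $i$-th layer has $m_i$ vertices of weight $w_i/m_i$, all vertices in two consecutive layers having distinct colors. With $w_0=w_{s+1}=0$, it is a block if
\begin{equation}\label{eqBlock}
w_{i-1}+\Bigl(1-\frac1{m_i}\Bigr)w_i+w_{i+1}\ge1\qquad(1\le i\le s).
\end{equation}

\begin{theorem}\label{ThmCount}
Let $k\ge5$, and let $\delta$ be sufficiently large; for $k\in\{5,6\}$ it suffices that $\delta\ge8000$. Then there are connected $k$-colorable graphs $G_p$ of minimum degree $\delta$ with $\diam(G_p)-(3-\frac2k)\frac{|V(G_p)|}{\delta}\to+\infty$. In particular, Conjecture \ref{ConjC} fails for every $k\ge5$, and Conjecture \ref{ConjE} \textup{(ii)} fails for every $r\ge3$.
\end{theorem}
\begin{proof}
In each case we give a list of blocks for Lemma \ref{lemChain}. For $k=5$, let
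\[
A=\Bigl[\tfrac{12}{48},\tfrac{42}{48},\tfrac{8}{48},\tfrac{2}{48},\tfrac{39}{48},\tfrac{20}{48}\,;\,2,3,2,2,3,2\Bigr],\qquad
B=\Bigl[\tfrac6{18},\tfrac{15}{18},\tfrac2{18},\tfrac2{18},\tfrac{15}{18},\tfrac6{18}\,;\,2,3,2,2,3,2\Bigr].
\]
The left-hand side of \eqref{eqBlock} is $\frac{49}{48}$ at the last layer of $A$, and is $1$ everywhere else. Let $\overline A$ be $A$ with its layers reversed, and take the list
\[
A,\ P(\tfrac7{12}),\ B,\ P(\tfrac23),\ \overline A,\ P(\tfrac34),\ P(\tfrac12).
\]
The types are $(\frac14,\frac5{12})$, $(\frac7{12},\frac23)$, $(\frac13,\frac13)$, $(\frac23,\frac7{12})$, $(\frac5{12},\frac14)$, $(\frac34,\frac12)$, $(\frac12,\frac34)$, so $y_i+x_{i+1}=1$ for all $i$. We have $\ell=33$, $\nu=73$, and
\[
w=2\cdot\frac{41}{16}+\frac{23}9+4\cdot\frac54=\frac{913}{72},\qquad \sigma=\frac{165}{13}-\frac{913}{72}=\frac{11}{936}>\frac{73}{8000}.
\]

For $k=6$, let
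\[
A'=\Bigl[\tfrac2{13},\tfrac{12}{13},\tfrac2{13}\,;\,2,4,2\Bigr],\qquad
B'=\Bigl[\tfrac6{23},\tfrac{20}{23},\tfrac2{23},\tfrac2{23},\tfrac{20}{23},\tfrac6{23}\,;\,2,4,2,2,4,2\Bigr].
\]
Both satisfy \eqref{eqBlock} with equality. Take the list
\[
A',\ P(\tfrac{55}{65}),\ P(\tfrac{42}{65}),\ P(\tfrac{29}{65}),\ B',\ P(\tfrac{49}{65}),\ P(\tfrac{36}{65}),\ P(\tfrac{23}{65}).
\]
Here $P(x)$ has type $(x,\frac{78}{65}-x)$. So $y_i+x_{i+1}=\frac{49}{65}+\frac6{23}>1$ on both sides of $B'$, and $y_i+x_{i+1}=1$ elsewhere. We have $\ell=29$, $\nu=74$, and
\[
w=\frac{16}{13}+\frac{56}{23}+6\cdot\frac65=\frac{16244}{1495},\qquad \sigma=\frac{87}8-\frac{16244}{1495}=\frac{113}{11960}>\frac{74}{8000}.
\]

For $k\ge7$ the result is due to Chen and Chen \cite{CC}. We recall their construction for odd $k$, which works for both parities. With $a=\frac1{k-1}$, take
\[
\bigl[a,1-\tfrac{2a}3,a\,;\,3,k-3,3\bigr],\ P(1-a),\ P(1-2a),\ \ldots,\ P(1-(k-3)a).
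\]
Condition \eqref{eqBlock} is an equality at the outer layers and is equivalent to $k\ge7$ at the middle layer. All sums $y_i+x_{i+1}$ equal $1$. Finally, $\ell=3k-5$ and $w=k-1-\frac{2a}3$, so $\sigma=\frac{2}{3(k-1)(3k-2)}>0$.
\end{proof}

\section{The constant $\kappa$}\label{SecKappa}

In this section and the next, the coordinates of a vector in $\mathbb R^3$ are indexed modulo $3$. For $t\in\mathbb R^3_{\ge0}$, put $|t|=t_0+t_1+t_2$. Define a linear map $\partial$ on $\mathbb R^3$ by $(\partial t)_j=t_{j-1}-t_{j+1}$. Its kernel consists of the constant vectors, and its image consists of the vectors with sum zero. Let $\Delta=\{x\in\mathbb R^3_{\ge0}:|x|=1\}$.

An \emph{admissible path} of \emph{duration} $\tau>0$ consists of a continuous map $x:[0,\tau]\to\Delta$ and a bounded, piecewise continuous map $t:[0,\tau]\to\mathbb R^3_{\ge0}$ such that, at all but finitely many times, $x'=\partial t$ and
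\begin{equation}\label{eqAdm}
\frac{x_j}{t_j}+\frac{x_{j+1}}{t_{j+1}}\le1\qquad(j=0,1,2).
\end{equation}
Here $t_j=0$ is allowed only when $x_j=0$, and the quotient is then $0$. The \emph{cost} of the path is $\int_0^\tau|t|$, and its \emph{mean cost} is the cost divided by $\tau$. The path is \emph{closed} if $x(0)=x(\tau)$. We define
\[
\kappa=\text{the infimum of the mean costs of closed admissible paths}.
\]
One should think of $x$ as three consecutive values of $n_i/\delta$, and of $t$ as the corresponding values of $kT_i/\delta$. Then $x'=\partial t$ reflects the identity $n_{i+3}-n_i=T_{i+2}-T_{i+1}$, and \eqref{eqAdm} reflects Lemma \ref{lemLocal} (i). Section \ref{SecLarge} makes this precise.

For the rest of this section, write $x=(a,b,c)$. Running around the boundary of $\Delta$ has mean cost $2$, which corresponds to the coefficient $3-\frac2k$. It is cheaper to round off the corners.

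\begin{lemma}\label{lemKappaUp}
$\kappa<1.9294$.
\end{lemma}
\begin{proof}
Let $\psi_0=\arccos\frac35<0.9273$. Let $\psi$ increase from $-\psi_0$ to $\psi_0$ at speed $\frac{100}{21}$, and set
\[
a+c=\frac7{16}-\frac{21}{80}\cos\psi,\qquad c-a=\frac7{20}\sin\psi,\qquad t=\Bigl(\frac{25a}7,\frac{25b}{18},\frac{25c}7\Bigr),
\]
with $b=1-a-c>0$. Since $(\frac{21}{80})^2+(\frac7{20})^2=(\frac7{16})^2$, we have $a,c\ge0$, and \eqref{eqAdm} is clear. Moreover, $t_0+t_2=\frac{25}{16}-\frac{15}{16}\cos\psi$ and $t_1=\frac{25}{32}+\frac{35}{96}\cos\psi$. Hence
\[
(a+c)'=\tfrac54\sin\psi=t_2-t_0\quad\text{and}\quad(c-a)'=\tfrac53\cos\psi=2t_1-t_0-t_2,
\]
which is equivalent to $x'=\partial t$. This arc runs from $(\frac7{25},\frac{18}{25},0)$ to $(0,\frac{18}{25},\frac7{25})$ in time $\frac{21}{50}\psi_0$. As $|t|=\frac{75}{32}-\frac{55}{96}\cos\psi$, its cost is $\frac{63}{64}\psi_0-\frac{77}{400}$.

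Continue along the side $a=0$ with $t=(0,1,1)$ for time $\frac{11}{25}$, at cost $\frac{22}{25}$. We arrive at $(0,\frac7{25},\frac{18}{25})$, a cyclic shift of the starting point. So three cyclically shifted copies of this path form a closed admissible path. Its mean cost is
\[
\frac{25(63\psi_0+44)}{32(21\psi_0+22)}<1.9294.\qedhere
\]
\end{proof}

For the lower bound we construct a potential function, a continuous counterpart of the dual weightings in \cite{CSSupper,CSmS}. Put $d=b-c$ and use $(a,d)$ as coordinates. We work first in the triangle
\[
\Delta_0=\{x\in\Delta: a\le c\le b\}=\{(a,d):a\ge0,\ 0\le d\le1-3a\}.
\]
To a $C^1$ function $F(a,d)$ and a point of $\Delta_0$ we associate
\[
v=\Bigl(\tfrac{25}{48}+2F_d,\ \tfrac{25}{48}-F_d-F_a,\ \tfrac{25}{48}-F_d+F_a\Bigr),\qquad U=bv_1,\qquad V=av_0+cv_2,
\]
where $F_a$ and $F_d$ are the partial derivatives. We say that $F$ is \emph{good} at the point if $v\ge0$ and $\sqrt U+\sqrt V\ge1$. When $v\ge0$, a sufficient condition is
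\[
E:=4U-(1+U-V)^2\ge0,
\]
because $2\sqrt U\ge1+U-V$ gives $V\ge(1-\sqrt U)^2$.

Let $\phi=\phi(a)=\min\{\sqrt a,0.27\}$ and $f(a)=a\phi-\frac13\phi^3$, so that $f'=\phi$. Define
\begin{align*}
F_1&=\frac d{48}-\frac{d^3}{24}, & F_2&=\frac d{48}-\frac{ad}2+f(a),\\
F_3&=\frac{29}{1200}(1-3a-d)+\gamma, & F_4&=\frac18(1-3a-d),
\end{align*}
where $\gamma=F_2(0.09,0.73)=0.017739-0.73\cdot\frac{29}{1200}>0$. Note that $F_2=F_3$ on the line $a=0.09$.

\begin{lemma}\label{lemGood}
Within $\Delta_0$, the function $F_1$ is good where $d\le2\phi$, the function $F_2$ is good where $a\le0.09$ and $d\ge2\phi$, the function $F_3$ is good where $a\ge0.09$, and $F_4$ is good everywhere.
\end{lemma}
\begin{proof}
We begin with $F_2$, for which $v=(\frac9{16}-a,\ a+b-\phi,\ a+c+\phi)\ge0$. We have $1+U-V=2b+a(\frac7{16}+a)-\phi(1-a)$, and hence
\[
E=4ab\bigl(\tfrac9{16}-a-\phi\bigr)-\bigl(\phi(1-a)-a(\tfrac7{16}+a)\bigr)^2 .
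\]
Since $2b=1-a+d\ge1-a+2\phi$, it suffices to prove that
\begin{equation}\label{eqE}
2a(1-a+2\phi)\bigl(\tfrac9{16}-a-\phi\bigr)-\bigl(\phi(1-a)-a(\tfrac7{16}+a)\bigr)^2\ge0 .
\end{equation}
If $a=z^2$ with $0\le z\le0.27$, then $\phi=z$, and the left-hand side is $z^2$ times
\[
\tfrac18+\tfrac98z-\tfrac{1361}{256}z^2-\tfrac78z^3+\tfrac18z^4-2z^5-z^6\ \ge\ \tfrac18+\tfrac98z-5.6z^2 .
\]
The last expression is concave, and it is positive at $0$ and at $0.27$. If $0.0729\le a\le0.09$, then $\phi=0.27$. The first term of \eqref{eqE} is then $2a(0.2925-a)(1.54-a)\ge2\cdot0.0729\cdot0.2196\cdot1.45>0.046$. The quantity being squared is positive and decreasing in $a$, and is less than $0.214$. As $0.214^2<0.046$, this proves \eqref{eqE}.

For the other functions we use the fact that, for fixed $v\ge0$, the sum $\sqrt U+\sqrt V$ is a concave function of $x$. Consider $F_1$, and fix $d=2z$ with $0\le z\le0.27$. Then $v=(\frac9{16}-z^2,\frac{1+z^2}2,\frac{1+z^2}2)\ge0$ does not depend on $a$, so it suffices to check the extreme values $a=z^2$ and $a=\frac{1-2z}3$. At $a=z^2$, the vector $v$ is the same as for $F_2$, which is good there. At $a=\frac{1-2z}3$, we have $U=\frac16(1+4z)(1+z^2)$ and $V=\frac1{48}(1-2z)(17-8z^2)$, so
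\begin{align*}
E&=\tfrac5{768}+\tfrac{83}{192}z-\tfrac{113}{64}z^2+\tfrac{29}{24}z^3-\tfrac{37}{36}z^4-\tfrac29z^5-\tfrac19z^6\\
&\ge z(0.43-1.77z+0.9z^2)\ge0 .
\end{align*}
The last step holds because the quadratic factor is decreasing on $[0,0.27]$ and positive at $0.27$.

For $F_3$, we have $v=(0.4725,0.6175,0.4725)$ and $\frac13\le b\le0.82$. The concave function $\sqrt{0.6175\,b}+\sqrt{0.4725(1-b)}$ exceeds $0.453+0.561$ at $b=\frac13$ and $0.711+0.291$ at $b=0.82$. For $F_4$, we have $v=\frac1{48}(13,49,13)$, and $\sqrt U+\sqrt V$ equals $\frac{7+\sqrt{26}}{12}>1$ at $b=\frac13$ and $\sqrt{49/48}>1$ at $b=1$.
\end{proof}

We now glue the four functions together.

\begin{lemma}\label{lemKappaLow}
$\kappa\ge\frac{48}{25}=1.92$.
\end{lemma}
\begin{proof}
Define $F_0$ on $\Delta_0$ by
\[
F_0=\begin{cases}
F_1&\text{if }a\le0.09\text{ and }d\le2\phi,\\
F_2&\text{if }a\le0.09\text{ and }d\ge2\phi,\\
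\min\{F_1,F_3\}&\text{if }a\ge0.09\text{ and }d\le2\phi,\\
F_3&\text{if }a\ge0.09\text{ and }d\ge2\phi.
\end{cases}
\]
The difference $F_2-F_1=\int_{d/2}^{\phi}(a-z^2)\,\mathrm dz$ is nonnegative for $d\le2\phi$ and vanishes for $d=2\phi$. Also, $F_3=F_2$ at $a=0.09$, and $F_3$ decreases with $a$, so $F_3\le F_1$ when $a\ge0.09$ and $d=0.54$. Hence the four definitions agree on their overlaps, and $F_0$ is continuous.

On the side $d=0$ we have $F_0=0$, since $F_1=0<F_3$ there. On the side $d=1-3a$ we claim that $F_0\ge0$. For $a\ge0.09$, this holds because $F_3=\gamma>0$, and $F_1\ge0$ when $d\le0.54$. For $a\le0.09$, we have $F_0=F_2(a,1-3a)$. This function of $a$ has derivative $\phi+3a-\frac9{16}<0$, so it is at least $\gamma$.

Therefore $F=\min\{F_0,F_4\}$ vanishes on the sides $b=c$ and $a=c$ of $\Delta_0$. It extends to a continuous function on $\Delta$ by the rule $F(\pi x)=\sgn(\pi)F(x)$, where $\pi$ ranges over the permutations of the coordinates. We claim that along every admissible path, at almost every time $s$,
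\begin{equation}\label{eqPot}
\frac{25}{48}|t(s)|+\frac{\mathrm d}{\mathrm ds}F(x(s))\ge1 .
\end{equation}

By Lemma \ref{lemGood}, $\Delta_0$ is a finite union of closed sets, on each of which $F$ agrees with one of $F_1,\ldots,F_4$ that is good on that set. These sets and their images under permutations cover $\Delta$. So $F(x(s))$ is Lipschitz, and at almost every time its derivative can be computed from the formula valid on any one of these sets that contains $x(s)$. Condition \eqref{eqAdm} is invariant under permutations, and $\partial(\pi t)=\sgn(\pi)\,\pi(\partial t)$. Thus it suffices to verify \eqref{eqPot} for a function that is good at $x(s)\in\Delta_0$.

Since $a'=t_2-t_1$ and $d'=2t_0-t_1-t_2$, the left-hand side of \eqref{eqPot} equals $v\cdot t$. Put $\beta=b/t_1\le1$. By \eqref{eqAdm}, $a\le(1-\beta)t_0$ and $c\le(1-\beta)t_2$. The Cauchy--Schwarz inequality gives
\[
1\le\sqrt U+\sqrt V\le\sqrt{\beta\,v_1t_1}+\sqrt{(1-\beta)(v_0t_0+v_2t_2)}\le\sqrt{v\cdot t}.
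\]
This proves \eqref{eqPot}. Integrating it over a closed path shows that the mean cost is at least $\frac{48}{25}$.
\end{proof}

\section{The optimal coefficient for large $k$}\label{SecLarge}

It remains to pass between graphs and admissible paths. We first turn a graph into a path.

\begin{lemma}\label{lemUpper}
Let $k\ge3$, $h=\lceil k^{1/3}\rceil$, and $\kappa_k=\frac{(h-1)\kappa}{(h+1)(1+6h^2/k)}$. Every connected $K_{k+1}$-free graph $G$ of order $n$ with $\delta(G)\ge\delta\ge1$ satisfies $\diam(G)\le\bigl(3-\frac{\kappa_k}{k+1}\bigr)\frac n\delta+10$.
\end{lemma}
\begin{proof}
We use the notation of Section \ref{SecRed}. For $0\le i\le D-1$, let $p^i$ be the vector with sum $1$ whose coordinates $i$ and $i+1$ are $n_i/W_{i+1}$ and $n_{i+1}/W_i$, respectively. Both denominators are at least $n_i+n_{i+1}$, so $p^i\in\Delta$. For $1\le i\le D-1$, define a positive vector $y^i$ by
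\[
y^i_j=n_i\Bigl(\frac1\delta-\frac1{W_j}\Bigr)=\frac{n_i}{W_j}\cdot\frac{T_j}{\delta}\qquad(j=i-1,i,i+1).
\]
Coordinates $i$ and $i+1$ of $p^i-p^{i-1}$ are $n_i(\frac1{W_{i+1}}-\frac1{W_{i-1}})$ and $n_i(\frac1{W_{i-1}}-\frac1{W_i})$. Hence $p^i-p^{i-1}=\partial y^i$. Furthermore,
\begin{equation}\label{eqY}
y^{j-1}_j+y^j_j+y^{j+1}_j=\frac{T_j}\delta\quad(2\le j\le D-2),\qquad
\sum_{i=1}^{D-1}|y^i|\le\sum_{j=0}^D\frac{T_j}\delta\le\frac{3n}\delta-D .
\end{equation}

Consider an interval $I=\{g+1,\ldots,g+3h+3\}\subseteq\{1,\ldots,D-1\}$. Put $Y=\sum_{i\in I}y^i$, $S=|Y|$, and $\tau=\frac{h-1}k$. Traverse the segment from $p^g$ to $p^{g+3h+3}=p^g+\partial Y$ at constant speed in time $\tau$, with
\[
t_j=\frac{Y_j}\tau+2hS\qquad(j=0,1,2).
\]
Then $x'=\partial t$, and the cost is at most $(1+6h^2/k)S$.

We check \eqref{eqAdm} at a point $x$ of this segment. For $\ell\in I$, we have $x-p^\ell=\partial Z$ for a vector $Z$ with $-Y_j\le Z_j\le Y_j$ for all $j$. So $x_\ell\le p^\ell_\ell+S\le n_\ell/\delta+S$. Put $\xi_j=\max\{x_j-S,0\}$. For each of the $h$ indices $\ell\equiv j\pmod3$ in $\{g+2,\ldots,g+3h+1\}$, Lemma \ref{lemLocal} (i) now gives
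\[
\frac{\xi_j}{T_\ell/\delta}+\frac{\xi_{j+1}}{T_{\ell+1}/\delta}\le k .
\]
By \eqref{eqY}, the sums of $T_\ell/\delta$ and $T_{\ell+1}/\delta$ over these indices are at most $Y_j$ and $Y_{j+1}$, respectively. Averaging, and using the convexity of $u\mapsto1/u$, we see that the numbers $\mu_j=\frac{h\xi_j}{kY_j}$ satisfy $\mu_j+\mu_{j+1}\le1$. The same inequalities hold for $\tilde\mu_j=(1-\frac1h)\mu_j+\frac1{2h}$. Since $\tilde\mu_jt_j\ge\xi_j+S\ge x_j$, condition \eqref{eqAdm} follows.

Concatenate these segments for $\lfloor\frac{D-1}{3h+3}\rfloor\ge\frac D{3h+3}-1$ consecutive disjoint intervals. The resulting path can be closed at cost at most $8$. Indeed, the difference of two points of $\Delta$ equals $\partial y$ for some $y\in[0,1]^3$ with a zero coordinate, and we can use $t=y+(2,2,2)$ for one unit of time. The definition of $\kappa$ and \eqref{eqY} therefore give
\[
\kappa\Bigl(\frac D{3h+3}-1\Bigr)\frac{h-1}k\le\Bigl(1+\frac{6h^2}k\Bigr)\Bigl(\frac{3n}\delta-D\Bigr)+8 .
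\]
As $\kappa<2$ and $h-1\le k$, this implies $(1+\frac{\kappa_k}{3k})D\le\frac{3n}\delta+10$. The lemma follows, because $3/(1+\frac{\kappa_k}{3k})=3-\frac{\kappa_k}{k+\kappa_k/3}$.
\end{proof}

Conversely, every closed path gives a family of graphs.

\begin{lemma}\label{lemLower}
For every $\varepsilon>0$ there is $K$ with the following property. For all integers $k\ge K$ and $\delta\ge Kk$, there are connected $k$-colorable graphs of minimum degree $\delta$ and arbitrarily large order $n$ whose diameter is at least $(3-\frac{\kappa+\varepsilon}k)\frac n\delta$.
\end{lemma}
\begin{proof}
Take a closed admissible path of mean cost less than $\kappa+\varepsilon$, and extend it periodically to $\mathbb R$. Add the same small positive constant to all coordinates of $t$. This preserves $x'=\partial t$, and the new mean cost $\lambda$ is still less than $\kappa+\varepsilon$. Since $t$ is bounded, the left-hand sides of \eqref{eqAdm} are now bounded by a constant less than $1$. Next, replace $x(s)$ and $t(s)$ by their averages over $[s,s+\rho]$. This preserves the equation and the mean cost. Since $x$ is Lipschitz and $u\mapsto1/u$ is convex, it increases the bound in \eqref{eqAdm} by only $O(\rho)$. So we may assume that $t$ is continuous and positive, and that the left-hand sides of \eqref{eqAdm} are at most $1-\eta$ for some $\eta>0$.

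Choose antiderivatives $X_j$ of $t_j$ such that $x_j=\frac13+X_{j-1}-X_{j+1}$ at time $0$, and hence at all times. The differences of the $X_j$ are bounded, so $X_j(s)/s\to\lambda/3$ as $s\to\infty$. For $i\in\mathbb Z$, define
\[
s_i=\frac i{3k},\qquad N_i=\Bigl\lfloor\delta\Bigl(\frac i3+X_{i-1}(s_i)\Bigr)\Bigr\rfloor,\qquad n_i=N_i-N_{i-1},
\]
and $T_i=n_{i-1}+n_i+n_{i+1}-\delta$. The integers $n_i$ and $T_i$ differ by less than $1$ from
\[
\delta x_i(s_i)+\delta\int_{s_{i-1}}^{s_i}t_{i+1}\qquad\text{and}\qquad\delta\int_{s_{i-2}}^{s_{i+1}}t_i ,
\]
respectively. Both are therefore positive when $K$ is large. Moreover, $n_i/\delta=x_i(s_i)+o(1)$ and $kT_i/\delta=t_i(s_i)+o(1)$ as $K\to\infty$, uniformly in $i$, $k$ and $\delta$. By the uniform continuity of $x$ and $t$, for large $K$ we have
\[
\frac{n_i}{T_i}+\frac{n_{i+1}}{T_{i+1}}\le\Bigl(1-\frac\eta2\Bigr)k\le k-2 .
\]
Thus the numbers $q_i=\lceil n_i/T_i\rceil$ satisfy $q_i+q_{i+1}\le k$.

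Take layers of sizes $n_1,\ldots,n_m$, and split the $i$-th layer into $q_i$ classes of size at most $T_i$. Color the classes so that those in any two consecutive layers all have distinct colors, and cap the resulting $k$-layered graph. For $1<i<m$, a vertex of the $i$-th layer has degree at least $n_{i-1}+n_i+n_{i+1}-T_i=\delta$. For $i\in\{1,m\}$, it has $\delta$ neighbors in a cap. So the minimum degree is $\delta$. The diameter is at least $m$, and the order $n=N_m-N_0+4\delta$ satisfies
\[
\lim_{m\to\infty}\frac{\delta m}n=\frac3{1+\lambda/(3k)}\ge3-\frac\lambda k>3-\frac{\kappa+\varepsilon}k.\qedhere
\]
\end{proof}

We can now state the corrected form of Conjecture \ref{ConjC} for large $k$.

\begin{theorem}\label{ThmLarge}
The constant $\kappa$ satisfies $1.92\le\kappa<1.9294$, and for every $\varepsilon>0$ there is $K$ such that the following hold for all $k\ge K$.

\textup{(i)} Every connected $K_{k+1}$-free graph $G$ of order $n$ with $\delta(G)\ge\delta\ge1$ satisfies
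\[
\diam(G)\le\Bigl(3-\frac{\kappa-\varepsilon}k\Bigr)\frac n\delta+10 .
\]

\textup{(ii)} For every $\delta\ge Kk$, there are connected $k$-colorable graphs $G$ of minimum degree $\delta$ and arbitrarily large order $n$ with
\[
\diam(G)\ge\Bigl(3-\frac{\kappa+\varepsilon}k\Bigr)\frac n\delta .
\]
\end{theorem}
\begin{proof}
The bounds on $\kappa$ are Lemmas \ref{lemKappaUp} and \ref{lemKappaLow}. Part (i) follows from Lemma \ref{lemUpper}, since $\kappa_k\to\kappa$ as $k\to\infty$. Part (ii) is Lemma \ref{lemLower}.
\end{proof}

\begin{corollary}\label{CorLinear}
There is an absolute constant $C$ such that both versions of Conjecture \ref{ConjC} fail for every $k\ge5$ and every $\delta\ge Ck$. For all sufficiently large $r$, Conjecture \ref{ConjE} \textup{(i)} fails for every positive multiple $\delta$ of $(r-1)(3r+2)$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{ThmLarge} (ii) with $\varepsilon=0.05$, so that $\kappa+\varepsilon<2$, and apply Theorem \ref{ThmCount} to the finitely many $k$ with $5\le k<K$. For the second statement, let $k=2r-1$. The coefficient in Conjecture \ref{ConjE} (i) is less than $3-\frac2k$, and $(r-1)(3r+2)\ge Ck$ for large $r$.
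\end{proof}

\begin{remark}
The threshold $Ck$ is optimal up to the value of $C$, because Theorem \ref{ThmClassical} implies the bound of Conjecture \ref{ConjC} whenever $2\le\delta\le\frac{3k}2-1$. We have not found a closed form for $\kappa$, and we do not determine the exact optimal coefficient for any fixed $k\ge5$.
\end{remark}

\end{document}
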